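\documentclass[11pt,letter]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dP}{\mathfrak{p}}
\newcommand{\cN}{\mathfrak{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bmm}{\mathbf{m}}
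\newcommand{\bt}{\mathbf{t}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\hot}{\hat{\otimes}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spm}{Sp}

\title[Finite slope triple products via the Fredholm resolvent]{Finite slope triple product $p$-adic $L$-functions via the Fredholm resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Molina's theorem on triple product $p$-adic $L$-functions for finite slope families on Shimura curves over totally real fields. It requires neither a $p$-adic iteration of the Gauss--Manin connection nor a spectral theory of nearly overconvergent forms. Their place is taken by Serre's estimate for the Fredholm resolvent of $U_p$ and by Lagrange interpolation in the weight.
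\end{abstract}

\maketitle

\section{Introduction}

Triple product $p$-adic $L$-functions form the analytic side of the reciprocity laws for diagonal cycles, and in this way they bear on the Birch and Swinnerton-Dyer conjecture \cite{DR17}. For Hida families they were constructed in \cite{HT}, \cite{DR14} and \cite{Hs}, and on Shimura curves over totally real fields by Barrera and Molina \cite{BM}. One applies the ordinary projector to the $p$-adic modular form $\theta^{s}f\cdot g$, where $\theta^s$ is a $p$-adic power of the Serre operator. This fails in finite slope: the slope projector $e_{\leq h}$ is defined on overconvergent forms, and $\theta^sf\cdot g$ is not overconvergent.

The constructions known to us overcome this by building a larger space that has a spectral theory and on which the Gauss--Manin connection can be iterated $p$-adically. Andreatta and Iovita \cite{AI} did so over $\Q$, under a restriction on the weights. Molina \cite{Mo} treated the setting of \cite{BM} and removed the restriction. His proof uses a new formal vector bundle inside de Rham cohomology, twists by finite characters, a convergence computation in Serre--Tate coordinates and an overconvergent projector. Over $\Q$, Graham, Pilloni and Rodrigues Jacinto \cite{GPR} later gave a more conceptual treatment, in which locally analytic functions act on a space of nearly overconvergent forms defined by neighbourhoods of the Igusa tower in the de Rham torsor.

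In this paper we show that no larger space is needed. Let $P(T)=\det(1-TU)$ be the Fredholm series of $U=U_p$ on overconvergent forms. The coefficients $\sR_N$ of the resolvent $P(T)/(1-TU)$ are polynomials in $U$, so they act on all $p$-adic forms, and $e_{\leq h}\phi$ makes sense as soon as $\sR_N\phi$ decays fast enough. We take for $\phi$ the form $\theta^sf\cdot g$ with finitely many explicit correction terms. When $s$ is a natural number, $\phi$ agrees with a Rankin--Cohen bracket up to a high power of $\theta$. The bracket is overconvergent and $U\theta=p\theta U$, so $\sR_N\phi$ decays. Lagrange interpolation then spreads the decay from the natural numbers to any disc of characters $s$. Only a fixed fraction of the rate of decay survives this step, but the rate can be made as large as we like by adding correction terms. This argument occupies \S\ref{s:resolvent}.

Several ingredients have a history. The estimate for the resolvent is Serre's \cite{Se}. The correction terms truncate the usual formula for the holomorphic projection (compare \cite[Proposition 3.37]{AI}), and the computation with brackets is the classical one for $\mathfrak{sl}_2$ (see \cite{Za}). That the slices $s\in\N$ can be handled by finitely many differentiations is known from Urban \cite{Ur} and Loeffler \cite{Lo}. The spreading step imitates the two-constants argument in the theorems of Hartogs and Bernstein on separate analyticity. What we contribute is the use of the resolvent to pass from the slices to the whole weight space. Like \cite{Mo}, we take the families and the $p$-adic forms from \cite{BM} and the central value formula from \cite{Ic}. We use no result of \cite{Mo}, \cite{AI} or \cite{GPR}.

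\subsection{Main result}
Let $F$ be a totally real field, $\tau_0$ a real embedding and $p>2$ a prime unramified in $F$. Let $\dP_0\mid p$ be the prime determined by $\tau_0$ and an embedding $\bar\Q\hookrightarrow\C_p$, and suppose that $F_{\dP_0}=\Q_p$. Let $B/F$ be a quaternion algebra which is split above $p$ and whose only split real place is $\tau_0$.

Let $\mu_1,\mu_2,\mu_3$ be finite slope families of eigenforms for $B$ over rings $\Lambda_1,\Lambda_2,\Lambda_3$, with a choice of test vectors. Their weights may lie anywhere in weight space. A triple $(x,y,z)$ of classical points, of weights $(\underline k_i,\nu_i)$, lies in the \emph{interpolation region} if $\nu_3=\nu_1+\nu_2$, $k_{3,\tau_0}\geq k_{1,\tau_0}+k_{2,\tau_0}$, and $k_{1,\tau},k_{2,\tau},k_{3,\tau}$ satisfy the triangle inequalities for every $\tau\neq\tau_0$. Write $\mu_x^\circ$ for the form of level prime to $p$ attached to $x$, $\Pi_x$ for the associated representation of $\GL_2(\A_F)$, and $\alpha_x=\alpha_x^\dP$, $\beta_x=\beta_x^\dP$ for the Hecke roots at $\dP\mid p$, the first being the $U_\dP$-eigenvalue. We use the same notation for $y$ and $z$.

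Put $m_0=\frac12\sum_ik_{i,\tau_0}$ and $\underline m_\dP=\frac12\sum_i\underline k_{i,\dP}$. For $\dP=\dP_0$ let $Y=p^{1-m_0}$ and
\begin{align*}
\cE_{\dP}(x,y,z)&=(1-\alpha_x\alpha_y\beta_zY)(1-\alpha_x\beta_y\beta_zY)(1-\beta_x\alpha_y\beta_zY)(1-\beta_x\beta_y\beta_zY),\\
\cE_{\dP,1}(z)&=(1-\beta_z^2p^{-k_{3,\tau_0}})(1-\beta_z^2p^{1-k_{3,\tau_0}}).
\end{align*}
For $\dP\neq\dP_0$ let $Y=\varpi_\dP^{-\underline m_\dP-\underline 2}$ and
\begin{align*}
\cE_{\dP}(x,y,z)&=(1-\beta_x\beta_y\alpha_zY)(1-\alpha_x\beta_y\beta_zY)(1-\beta_x\alpha_y\beta_zY)(1-\beta_x\beta_y\beta_zY),\\
\cE_{\dP,1}(z)&=(1-\beta_z^2\varpi_\dP^{-\underline k_{3,\dP}-\underline 2})(1-\beta_z^2\varpi_\dP^{-\underline k_{3,\dP}-\underline 1}).
\end{align*}
The following is \cite[Theorem 1.1]{Mo}. See \S\ref{ss:families} for the definitions and Theorem \ref{t:interpolation} for the constant.

\begin{thm}\label{t:main}
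There is an element $\cL_p(\mu_1,\mu_2,\mu_3)\in\Lambda_1\hot\Lambda_2\hot\Frac(\Lambda_3)$ with the following property. Let $(x,y,z)$ be a classical point of the interpolation region such that the projection onto $\mu_3$ has no pole at $z$. Then
\[
\cL_p(\mu_1,\mu_2,\mu_3)(x,y,z)=K\cdot\Bigg(\prod_{\dP\mid p}\frac{\cE_\dP(x,y,z)}{\cE_{\dP,1}(z)}\Bigg)\cdot\frac{L\left(\frac{1-\nu_1-\nu_2-\nu_3}{2},\Pi_x\otimes\Pi_y\otimes\Pi_z\right)^{\frac12}}{\langle\mu_z^\circ,\mu_z^\circ\rangle},
\]
where $K$ is a non-zero constant depending on $(x,y,z)$.
\end{thm}

\begin{rmk}\label{r:conventions}
Two points are left implicit in the statement of \cite{Mo}. First, the projection onto $\mu_3$ is only defined over $\Frac(\Lambda_3)$, so it can only be specialized away from its poles. No classical point of large weight is a pole (Lemma \ref{l:lambda}). Second, the formula is written for $\mu_z^\circ$ of trivial nebentypus. Our proof allows any nebentypus $\chi_z=\chi_x\chi_y$. One then twists the $L$-function by $\chi_z^{-1}$ and multiplies $Y$ and $\beta_z^2$ by $\chi_z(\dP)^{-1}$.
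\end{rmk}

\section{Notations}

We keep $F$, $\tau_0$, $p$, $\dP_0$ and $B$ as above, and identify the real and the $p$-adic embeddings of $F$.

\begin{hyp}
The prime $p>2$ is unramified in $F$, and $F_{\dP_0}=\Q_p$.
\end{hyp}

Thus $\cO:=\cO_F\otimes\Z_p=\Z_p\times\cO^{\tau_0}$ with $\cO^{\tau_0}=\prod_{\dP\neq\dP_0}\cO_\dP$. We take $\varpi_\dP=p$ as uniformizer at each $\dP\mid p$. We write $\underline k_\dP$ for the components of $\underline k$ at the embeddings of $F_\dP$, and $\varpi_\dP^{\underline k_\dP}=\prod_\tau\tau(\varpi_\dP)^{k_\tau}$. In particular $\varpi_\dP^{\underline 1}$ is the cardinality $q_\dP$ of the residue field.

Fix a large finite extension $L/\Q_p$. All affinoid $L$-algebras will be reduced and will carry the supremum norm. Characters are written additively. A \emph{weight} over an affinoid algebra $A$ is a continuous character $\kappa=(\br,\nu):\cO^\times\times\Z_p^\times\to A^\times$. It determines the character $\bk=\nu\circ\mathrm{N}-2\br$ of $\cO^\times$, whose restrictions to $\Z_p^\times$ and $\cO^{\tau_0\times}$ are denoted by $\bk_{\tau_0}$ and $\bk^{\tau_0}$. For a character $s$ of $\Z_p^\times$, which we also view as a character of $\cO^\times$, we put
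\[
w(s)=\frac{\log s(1+p)}{\log(1+p)}\in A,\qquad \kappa+2s=(\br-s,\nu).
\]
An integer $m$ is identified with the character $t\mapsto t^m$, so that $w(m)=m$.

\section{Families of modular forms}\label{s:families}

In this section we recall from \cite[\S\S5--10]{BM} the spaces in which the families live, and we list the properties that we use. These are the ingredients of the eigenvariety and of the ordinary $p$-adic $L$-function.

\subsection{Coefficients}
Let $\cX$ be the disjoint union of the unitary Shimura curves by which \cite{BM} describes automorphic forms for $B$ of tame level $\cN$. Let $\cX_r$ be the usual strict neighbourhoods of its $\dP_0$-ordinary locus. The $\tau_0$-part of de Rham cohomology is a rank two bundle $\mathcal H_0$ with a connection $\nabla$, a Hodge line $\omega_0\subset\mathcal H_0$ and a Kodaira--Spencer isomorphism $\omega_0^2\simeq\Omega^1_\cX$. At the primes $\dP\neq\dP_0$ the relevant $p$-divisible groups are \'etale, so their frames form a pro-\'etale tower over the integral model of $\cX$.

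Let $\kappa$ be a weight over $A$, and let $n$ be large enough for all characters in use to be analytic on $1+p^{n-1}\cO$. Let $C_\kappa$ and $\bar C_\kappa$ be the modules of $A$-valued functions on
\[
\cO^{\tau_0\times}\times\cO^{\tau_0}\qquad\text{and}\qquad p\cO^{\tau_0}\times\cO^{\tau_0\times},
\]
respectively, which are homogeneous of degree $\bk^{\tau_0}$ and analytic on closed discs of radius $p^{-n}$. Both have orthonormal bases. Let $D_\kappa$ be the continuous dual of $C_\kappa$. The letter $E$ will stand for $D$ or $\bar C$. A \emph{section} of $E$ is an equivariant $E_\kappa$-valued function on the tower of frames. For $E=D$ this means a continuous equivariant map from $C_\kappa$ to functions on the tower. If $F=\Q$ these coefficients are trivial.

\subsection{$p$-adic modular forms}
Let $\cV$ be the Banach algebra of functions on the full Igusa tower over the ordinary locus \cite[\S8]{BM}. It has an orthonormal basis over $L$. Let $V_\kappa(E)$ be the space of $p$-adic automorphic forms of weight $\kappa$. These are the sections of $E$ on the Igusa tower that have weight $\bk_{\tau_0}$ under $\Z_p^\times$ and are invariant under the finite group of units of \cite[\S7.2]{BM}. In particular $V_\kappa(\bar C)\subset\cV\hot\bar C_\kappa$. We write $\|\cdot\|$ for the supremum norm. These spaces carry the Hecke operators away from $p$ and the integrally normalized operators $U_\dP$. Put $U=\prod_{\dP\mid p}U_\dP$.

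\medskip
\noindent\textbf{(P1) The Serre operator} (\cite{Kz}, \cite{LZZ}, \cite[\S\S8--9]{BM}).
On the Igusa tower there are a canonical basis $\omega_\can,\eta_\can$ of $\mathcal H_0$, with $\omega_\can$ generating $\omega_0$, and a derivation $\theta$ dual to $\omega_\can^2$. They satisfy $\nabla_\theta\omega_\can=\eta_\can$ and $\nabla_\theta\eta_\can=0$. The derivation $\theta$ maps $V_\kappa(E)$ to $V_{\kappa+2}(E)$, and
\[
\|\theta\|\leq1,\qquad\|U\|\leq1,\qquad U\theta=p\,\theta U.
\]
For every character $s:\Z_p^\times\to A^\times$ there is a continuous operator $\theta^{[s]}:V_\kappa(E)\to V_{\kappa+2s}(E)$, compatible with base change in $A$. For $m\in\N$ one has $\theta^{[m]}f=\theta^mf^{[p]}$, where $f^{[p]}=(1-V_{\dP_0}U_{\dP_0})f$.

\medskip
\noindent\textbf{(P2) The product} (\cite[\S10]{BM}, after \cite{GS}).
Let $\kappa_i=(\br_i,\nu_i)$, $i=1,2,3$, be weights over $A$. Consider the following characters of $\cO^{\tau_0\times}$, extended by zero to $\cO^{\tau_0}$:
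\[
\bmm_1=\br_1-\br_2-\br_3+\nu_2\circ\mathrm N,\qquad \bmm_2=\br_2-\br_1-\br_3+\nu_1\circ\mathrm N,\qquad\bmm_3=\br_3-\br_1-\br_2.
\]
Integration of $\underline\Delta(v_1,v_2,v_3)=\bmm_1(v_3\wedge v_2)\,\bmm_2(v_3\wedge v_1)\,\bmm_3(v_1\wedge v_2)$ in $v_1$ and $v_2$ sends two sections $f,g$ of $D$ to a section $f\star g$ of $\bar C$. This product is bounded, is bilinear over functions and obeys the Leibniz rule. It maps $V_{\kappa_1}(D)\times V_{\kappa_2}(D)$ to $V_{\kappa_{12}}(\bar C)$, where
\[
\kappa_{12}=\big((\br_{1,\tau_0}+\br_{2,\tau_0},\ \br_3^{\tau_0}),\ \nu_1+\nu_2\big).
\]
In the same way, integration of $\bk^{\tau_0}(v'\wedge v)$ in $v$ gives a Hecke equivariant map $\iota$ from $D$-valued to $\bar C$-valued forms of weight $\kappa$.

\subsection{Overconvergent modular forms}\label{ss:oc}
Let $\cY\to\cX_r$ be the \'etale cover, with group $(\Z/p^n\Z)^\times$, that trivializes the dual of the canonical subgroup of order $p^n$. On the ordinary locus of $\cY$ the section $\omega_\can$ is defined modulo $p^n$. This locus is affine and overconvergent sections are dense. Hence, after increasing $r$, we can fix a generator $\omega$ of $\omega_0$ on $\cY$ with
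\[
\omega=u\,\omega_\can,\qquad u\in\cV,\quad\|u-1\|\leq p^{-n}.
\]
On $\cY$, the line bundle of weight $\bk_{\tau_0}$ is generated by the $\bk_{\tau_0}$-th power of any section of $\omega_0$ that is close enough to the Hodge--Tate section \cite[\S6.4]{BM}. For large $r$, $\omega$ is such a section. The module of overconvergent forms is therefore
\[
M_\kappa(E)=\{\phi\in V_\kappa(E):\ \phi=\bk_{\tau_0}(u)\,f\ \text{ for some } f\in H^0(\cY,E)\}.
\]
The section $f$ is unique by the identity principle. We put $\|\phi\|_\cY=\|f\|_\cY$, the supremum norm on $\cY$, so that $\|\phi\|\leq\|\phi\|_\cY$. Averaging over $(\Z/p^n\Z)^\times$ and then over the finite group of units, both acting in weight $\kappa$, gives a continuous retraction
\begin{equation}\label{e:av}
\mathrm{av}:H^0(\cY,E)\longrightarrow M_\kappa(E)
\end{equation}
compatible with specialization. The $\dP_0$-depletion of an overconvergent form is overconvergent for a larger $r$.

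\medskip
\noindent\textbf{(P3) Compactness} (\cite[\S\S7, 10.1]{BM}; compare \cite{AIP} for coefficients in analytic functions).
The Banach $A$-module $M_\kappa(\bar C)$ is projective, its formation commutes with base change, and $U$ acts compactly on it. The Fredholm series of $U$ does not depend on $(r,n)$, and for either coefficient module neither do the forms of finite slope.

\medskip
\noindent\textbf{(P4) Classical weights} (\cite[\S7]{BM}, \cite{Ka}).
At a classical weight $(\underline k,\nu)$, the module $\bar C_\kappa$ contains the polynomials $\Sym^{\underline k}$, and $\iota$ is the projection $D_\kappa\to(\Sym^{\underline k})^\vee\simeq\Sym^{\underline k}$. Through the canonical subgroup, classical forms of level $K_1(\cN)\cap K_0(p\dP_0)$ embed Hecke equivariantly in $M_\kappa(\bar C)$. If all $k_\tau$ are large in terms of $h$, the forms of $U$-slope $\leq h$ are classical of level $K_1(\cN)\cap K_0(p)$. (The slopes of $U$ with coefficients in $\bar C_\kappa/\Sym^{\underline k}$ exceed $\min_{\tau\neq\tau_0}k_\tau$. Such forms therefore have polynomial values, and the classicality theorem at $\dP_0$ applies.)

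\subsection{Finite slope families}\label{ss:families}
A \emph{finite slope family} is an eigenvector $\mu\in M_\kappa(D)$ for the good Hecke operators and the $U_\dP$, with invertible $U$-eigenvalue. Its coefficient ring is an affinoid domain $\Lambda$ such that $\Spm\Lambda$ is finite and surjective over an affinoid open subset of weight space. A point $x\in\Spm\Lambda$ is \emph{classical} if its weight is classical, with $k_{\tau_0}>0$, and $\iota\mu_x$ is the $p$-stabilization of a non-zero cuspidal eigenform $\mu_x^\circ$ of level prime to $p$.

We fix finite slope families $\mu_i$ of weight $\kappa_i$ over $\Lambda_i$, for $i=1,2,3$. The first two have tame level $\cN$ and need not be new. The third is primitive of tame level $\cN_3\mid\cN$: it has classical points with all $k_\tau$ arbitrarily large, and the $\mu_z^\circ$ are newforms of level $\cN_3$. As in \cite{Mo}, we fix $h\in\N$ and take $\Lambda_3$ such that $M_{\kappa_3}(\bar C)$ has a slope $\leq h$ decomposition with $\iota\mu_3\in M_{\kappa_3}(\bar C)^{\leq h}$. This always holds locally on $\Spm\Lambda_3$.

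The third test vector is specified by a $\Lambda_3$-linear combination $\gamma$ of double coset operators at the primes dividing $\cN$, going from level $\cN$ to level $\cN_3$. It is $\gamma_z^*\mu_z^\circ$, where $\gamma_z^*$ is the adjoint of $\gamma_z$. To say that we have chosen \emph{test vectors} (see \cite{Hs}) means that at the points of the interpolation region $\chi_z=\chi_x\chi_y$, and the local trilinear forms at the primes dividing $\cN\,\mathrm{disc}(B)$ do not vanish on $\mu_x^\circ\otimes\mu_y^\circ\otimes\overline{\gamma_z^*\mu_z^\circ}$. The last condition is used only to ensure $K\neq0$.

\section{Rankin--Cohen brackets and the Fredholm resolvent}\label{s:resolvent}

Put $A=\Lambda_1\hot\Lambda_2\hot\Lambda_3$ and $\bmm=\br_{1,\tau_0}+\br_{2,\tau_0}-\br_{3,\tau_0}$, so that $\kappa_{12}+2\bmm=(\br_3,\nu_1+\nu_2)$. We are interested in $\theta^{[\bmm]}\mu_1\star\mu_2$, and we begin by replacing $\bmm$ with a free variable.

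The character $\bmm$ acts on the roots of unity in $\Z_p^\times$ as the $i_0$-th power, for some $0\leq i_0\leq p-2$. Choose $\rho,\rho'\in p^{\Q}$ with
\[
\max\big(p^{-1},\|\bmm(1+p)-1\|\big)\leq\rho<\rho'<1.
\]
Let $A_\rho$ be the ring of series in $A[[S]]$ converging on $|S|\leq\rho$, with its Gauss norm $\|\cdot\|_\rho$, and define $A_{\rho'}$ likewise. Let $\bs:\Z_p^\times\to A_{\rho'}^\times$ be the character which is the $i_0$-th power on roots of unity and sends $1+p$ to $1+S$. It specializes to $\bmm$ at $S=\bmm(1+p)-1$. In this section $m$ denotes a natural number congruent to $i_0$ modulo $p-1$. Then $\bs$ specializes to $m$ at $S_m=(1+p)^m-1$, and we write $\Phi(m)$ for the value of a series $\Phi$ at $S_m$.

We now fix $n$ and $r$ large enough for all weights involved, including $\kappa_{12}+2\bs$ over $A_{\rho'}$, and for $\mu_1^{[p]}$ and $\mu_2$ to be defined on $\cY$. The letter $C$ denotes constants $\geq1$ that depend only on these data, and $C_J$ denotes constants that may also depend on an integer $J$.

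\subsection{Truncated brackets}
Put $w=w(\bs)$, $w_1=w(\bk_{1,\tau_0})$, $w_2=w(\bk_{2,\tau_0})$ and $w_3=w_1+w_2+2w$. For $j\geq0$ let
\[
c_j=(-1)^j\binom wj\prod_{i=1}^j(w_1+w-i),\qquad\delta_j=\prod_{i=1}^j(w_3-1-i).
\]
For $j\leq J$, the symbol $\delta_J/\delta_j$ stands for $\prod_{j<i\leq J}(w_3-1-i)$.

\begin{defi}
For $J\in\N$ we define, over $A_{\rho'}$, the $p$-adic form
\[
\Theta_J=\sum_{j=0}^Jc_j\,\frac{\delta_J}{\delta_j}\;\theta^j\big(\theta^{[\bs-j]}\mu_1\star\mu_2\big)\in V_{\kappa_{12}+2\bs}(\bar C).
\]
The $m$-th \emph{bracket} is $\sB_m=\Theta_m(m)$, a $p$-adic form of weight $\kappa_{12}+2m$ over $A$.
\end{defi}

At $\bs=m$ the coefficient $c_j$ vanishes for $j>m$. For $j\leq m$, the element $c_j\delta_m/\delta_j$ is an integer times a product of $m$ factors, each of norm at most $\max(1,\|w_1\|,\|w_2\|)$. In $\delta_m\Theta_J(m)-\delta_J\sB_m$ the terms with $j\leq J$ cancel. Hence, for all $J$ and $m$, we have at $\bs=m$
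\begin{equation}\label{e:tail}
\delta_m\,\Theta_J(m)=\delta_J\,\sB_m+\theta^{J+1}G_{J,m},\qquad\|G_{J,m}\|\leq C_JC^m,
\end{equation}
for some $p$-adic form $G_{J,m}$.

\begin{lemma}\label{l:bracket}
The form $\sB_m$ is overconvergent, and $\|\sB_m\|_\cY\leq C^{m+1}$.
\end{lemma}

\begin{proof}
Let $\partial$ be the vector field on $\cY$ dual to $\omega^2$, so that $\theta=u^2\partial$ on the Igusa tower. Some multiple $p^c\partial$ is a vector field on the formal model of $\cY$, and it lifts uniquely to the pro-\'etale tower of frames. Therefore $\partial$ is a bounded operator on $H^0(\cY,E)$. By (P1),
\[
\nabla_\partial\,\omega=(\partial u)\,\omega_\can+u^{-1}\eta_\can,\qquad\nabla_\partial^2\,\omega=(\partial^2u)\,\omega_\can=\frac{\partial^2u}{u}\,\omega.
\]
Since $\nabla_\partial^2\,\omega$ is defined on $\cY$, so is the function $\psi=\partial^2u/u$. The function $\xi=\partial u/u\in\cV$ satisfies $\partial\xi=\psi-\xi^2$. Thus, for a character $k$ and a polynomial $G\in H^0(\cY,E)[X]$,
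\[
\theta\big(k(u)\,G(\xi)\big)=u^2k(u)\,(\vartheta G)(\xi),\qquad\vartheta G:=\partial G+(\psi-X^2)\,\sd G+w(k)XG,
\]
where $\partial$ acts on the coefficients and $\sd=d/dX$. We say that $G$ has weight $k$, and we give $\vartheta G$ weight $k+2$ and $\sd G$ weight $k-2$. Differentiating the definition of $\vartheta G$ gives $\sd\vartheta G=\vartheta\sd G+w(k)G$. By induction,
\begin{equation}\label{e:sl2}
\sd\vartheta^jG=\vartheta^j\sd G+j\,(w(k)+j-1)\,\vartheta^{j-1}G.
\end{equation}

Write $\mu_1^{[p]}=\bk_{1,\tau_0}(u)f$ and $\mu_2=\bk_{2,\tau_0}(u)g$, and regard $f$ and $g$ as constant polynomials. Specialize $\bs$ to $m$ and put $G_j=\vartheta^{m-j}f\star g$. Then $\sB_m=k(u)H(\xi)$, where $k=\bk_{1,\tau_0}+\bk_{2,\tau_0}+2m$ and
\[
H=\sum_{j=0}^mc_j\frac{\delta_m}{\delta_j}\,\vartheta^jG_j.
\]
Applying \eqref{e:sl2} to $G_j$ and to $f$, we find
\[
\sd\vartheta^jG_j=(m-j)(w_1+m-j-1)\,\vartheta^jG_{j+1}+j\,(w_3-j-1)\,\vartheta^{j-1}G_j.
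\]
Now $(j+1)c_{j+1}=-(m-j)(w_1+m-j-1)c_j$ and $\delta_m/\delta_j=(w_3-j-2)\,\delta_m/\delta_{j+1}$. So the sum $\sd H$ telescopes to zero. Hence $H\in H^0(\cY,\bar C)$, which means that $\sB_m$ is overconvergent.

For the Gauss norm on polynomials, the operators $\vartheta$ that occur are uniformly bounded, because $w(k)$ lies in $w_1+\Z$ or in $w_1+w_2+\Z$. Each term of $H$ involves $m$ of them and a scalar of norm at most $C^m$. This gives the bound.
\end{proof}

\subsection{Two elementary lemmas}
The first lemma allows us to divide by the $\delta_j$.

\begin{lemma}\label{l:division}
Let $A'=\Lambda_1\hot A''$ with $A''$ affinoid, and let $b\in A''$. There is an $\varepsilon>0$ such that $\|(w_1+b+i)v\|\geq\varepsilon\|v\|$ for all $i\in\Z_p$ and all $v\in A'$. The same then holds for $v$ in any Banach $A'$-module with an orthonormal basis.
\end{lemma}

\begin{proof}
The element $w_1$ of the domain $\Lambda_1$ is transcendental over $L$. Hence $w_1+c$ is not a zero divisor in $\Lambda_1\otimes_LL'$, for any finite extension $L'/L$ and any $c\in L'$. Specializing at the points of $\Spm A''$, we see that $w_1+b+i$ is not a zero divisor in the reduced ring $A'$. Ideals of $A'$ are closed, so the open mapping theorem gives a constant $\varepsilon_i$ for each $i$. The same constant works for all $i'$ with $|i'-i|<\varepsilon_i$, and $\Z_p$ is compact.
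\end{proof}

\begin{lemma}\label{l:lagrange}
Let $\Phi$ be a power series in $S$ with coefficients in a Banach space, converging on $|S|\leq\rho'$. For every $l\geq1$,
\[
\|\Phi\|_\rho\leq\max\Big((\rho/\rho')^l\,\|\Phi\|_{\rho'},\ \ p^{2l}\max_{m<pl}\|\Phi(m)\|\Big).
\]
\end{lemma}

\begin{proof}
For $0\leq i<l$ let $s_i=S_{i_0+(p-1)i}$, so that $|s_i|\leq p^{-1}\leq\rho$. Weierstrass division by $\prod_i(S-s_i)$ gives
\[
\Phi=\Psi\cdot\prod_i(S-s_i)+\sum_i\Phi|_{S=s_i}\prod_{j\neq i}\frac{S-s_j}{s_i-s_j},\qquad\|\Psi\|_{\rho'}\leq\rho'^{\,-l}\|\Phi\|_{\rho'}.
\]
The first term has $\rho$-norm at most $(\rho/\rho')^l\|\Phi\|_{\rho'}$. For the second, $|s_i-s_j|=|p(i-j)|$, and so $\prod_{j\neq i}|s_i-s_j|=p^{1-l}\,|i!\,(l-1-i)!|\geq p^{-2l}$.
\end{proof}

\subsection{Decay of the resolvent}
Let $P(T)=\sum_iP_iT^i$ be the Fredholm series of $U$ on $M_{\kappa_{12}+2\bs}(\bar C)$ over $A_{\rho'}$. It is entire and commutes with base change. Write
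\[
\frac{P(T)}{1-TU}=\sum_{N\geq0}\sR_NT^N,\qquad\sR_N=\sum_{i=0}^NP_i\,U^{N-i}.
\]
Serre's estimate (\cite[Proposition 10]{Se}, and \cite[\S3]{Bu} over a Banach algebra) says that this series is entire as a series of operators on $M_{\kappa_{12}+2\bs}(\bar C)$. That is, the operator norm of $\sR_N$ is $O(p^{-jN})$ for every $j$.

An overconvergent form $\phi$ of weight $\kappa_{12}+2m$ lifts to $M_{\kappa_{12}+2\bs}(\bar C)$: regard the corresponding element of $H^0(\cY,\bar C)$ as constant in $S$ and apply the retraction \eqref{e:av}. The lift has norm at most $\|\mathrm{av}\|\,\|\phi\|_\cY$. Therefore, uniformly in $m$,
\begin{equation}\label{e:serre}
\|\sR_N\phi\|\leq C_j\,p^{-jN}\|\phi\|_\cY\qquad\text{for $\phi$ overconvergent and all $j\geq 0$.}
\end{equation}

The operators $\sR_N$ also act on $p$-adic forms. By (P1) we have $\|P_iU^{N-i}\theta^j\|\leq\|P_i\|_{\rho'}\,p^{ij}\,p^{-jN}$, and $\|P_i\|_{\rho'}\,p^{ij}$ is bounded in $i$. So over $A_{\rho'}$, over $A_\rho$, and uniformly at all $\bs=m$,
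\begin{equation}\label{e:theta}
\|\sR_N\theta^j\phi\|\leq C_j\,p^{-jN}\|\phi\|\qquad\text{for $\phi$ a $p$-adic form and all $j\geq0$.}
\end{equation}
The next estimate is the main step of the proof.

\begin{prop}\label{p:decay}
For every $J\in\N$ we have $\|\sR_N\Theta_J\|_\rho\leq C_J\,p^{-(J+1)N}$ for all $N\geq1$.
\end{prop}

\begin{proof}
Apply $\sR_N$ to \eqref{e:tail}. The first term on the right is bounded by Lemma \ref{l:bracket} and \eqref{e:serre}, and the second by \eqref{e:theta}. At $\bs=m$, the element $\delta_m$ is a product of $m$ factors $w_1+w_2+i$ with $i\in\Z$, so by Lemma \ref{l:division} dividing by it costs at most $\varepsilon^{-m}$. We obtain
\begin{equation}\label{e:nodes}
\|(\sR_N\Theta_J)(m)\|\leq C_J\,C^m\,p^{-(J+1)N}\qquad\text{for all }J,\ m,\ N.
\end{equation}
It is essential that $C$ does not depend on $J$. We keep this value of $C$ for the rest of the proof.

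Given $J$, choose first an integer $b\geq1$ and then an integer $J'\geq J$ such that
\[
(\rho/\rho')^b\leq p^{-(J+1)},\qquad p^{2b}C^{pb}\leq p^{J'-J}.
\]
By \eqref{e:theta} with $j=0$, the norm $\|\sR_N\Theta_{J'}\|_{\rho'}$ is bounded in $N$. Lemma \ref{l:lagrange} with $l=bN$, together with \eqref{e:nodes} for $J'$, gives
\[
\|\sR_N\Theta_{J'}\|_\rho\leq C_{J'}\max\Big((\rho/\rho')^{bN},\ p^{2bN}C^{pbN}p^{-(J'+1)N}\Big)\leq C_{J'}\,p^{-(J+1)N}.
\]
Finally, $\Theta_{J'}-(\delta_{J'}/\delta_J)\Theta_J$ lies in the image of $\theta^{J+1}$. By \eqref{e:theta}, a bound of the same shape holds for $(\delta_{J'}/\delta_J)\,\sR_N\Theta_J$. Lemma \ref{l:division} for $A'=A_\rho$ removes the fixed factor $\delta_{J'}/\delta_J$.
\end{proof}

\section{Triple products and $p$-adic $L$-functions}

\subsection{The triple product in families}
Let $Z=\Spm\cR\subset\Spm A$ be the reduced locus where $\nu_3=\nu_1+\nu_2$. For $m\in\N$ let $Z_m\subset Z$ be the reduced locus where $\bmm=m$; it is empty unless $m\equiv i_0$ modulo $p-1$. From now on we specialize $\bs$ to $\bmm$ and restrict to $Z$. The weight $\kappa_{12}+2\bs$ becomes $\kappa_3$, and $\delta_j$ becomes the image of the non-zero element $\prod_{i=1}^j(w(\bk_{3,\tau_0})-1-i)$ of $\Lambda_3$, which we also call $\delta_j$. Write $M=M_{\kappa_3}(\bar C)$, a module over $\Lambda_3$.

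\begin{prop}\label{p:triple}
There is an element $\bt\in M^{\leq h}\otimes_{\Lambda_3}A$ such that, for every $m$,
\[
\delta_m\,\bt=\delta_h\,e_{\leq h}(\sB_m)\qquad\text{on }Z_m.
\]
\end{prop}

\begin{proof}
The slope decomposition of $M$ corresponds to a factorization $P=QQ'$ over $\Lambda_3$ (see \cite{Co}, \cite{Bu}). Here $Q=\det(1-TU\mid M^{\leq h})$ is a polynomial with invertible leading coefficient whose zeros lie in the disc $|T|\leq p^h$, and $Q'$ is invertible on that disc.

Call a $p$-adic form $\phi$ over $\cR$, or over a quotient of $\cR$, \emph{admissible} if $Q(T)\sum_NT^NU^N\phi$ converges on $|T|\leq p^h$. In that case divide this series by $Q$, and let $e(\phi)$ be the constant term of the remainder. The map $e$ is linear and commutes with restriction to $Z_m$. It has two further properties.
\begin{itemize}
\item[(i)] If $\sum_NT^NU^N\phi$ itself converges on the disc, then $e(\phi)=0$. By (P1), this applies to the image of $\theta^{h+1}$.
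\item[(ii)] Overconvergent forms are admissible, and on them $e=e_{\leq h}$. Indeed, (i) applies to the part of slope $>h$. On the part of slope $\leq h$, the Cayley--Hamilton theorem shows that $Q(T)/(1-TU)$ is a polynomial of degree $<\deg Q$ with constant term $1$.
\end{itemize}
The form $\Theta_h$ is admissible by Proposition \ref{p:decay}, because $Q(T)\sum_NT^NU^N\Theta_h=Q'(T)^{-1}\sum_NT^N\sR_N\Theta_h$. Applying $e$ to \eqref{e:tail} with $J=h$ gives
\[
\delta_m\,e(\Theta_h)=\delta_h\,e_{\leq h}(\sB_m)\qquad\text{on }Z_m.
\]

It remains to move $e(\Theta_h)$ into $M^{\leq h}\otimes_{\Lambda_3}\cR$. Fix an orthonormal basis of $\cV\hot\bar C_{\kappa_3}$ over $\Lambda_3$. By (P3), every fibre of the finite projective module $M^{\leq h}$ injects into $p$-adic forms. So the coordinate functionals span every fibre of the dual of $M^{\leq h}$, and by Nakayama's lemma finitely many of them generate this dual. These define a split injection of $M^{\leq h}$ into a finite free module. Hence there is a continuous $\Lambda_3$-linear retraction $\sigma:\cV\hot\bar C_{\kappa_3}\to M^{\leq h}$. Extend it to $\cR$, and let $\bt$ be any lift of $\sigma(e(\Theta_h))$ from $\cR$ to $A$.
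\end{proof}

\subsection{Definition of the $p$-adic $L$-function}
Let $M_3$ be the analogue of $M^{\leq h}$ at tame level $\cN_3$, so that $\gamma$ maps $M^{\leq h}$ to $M_3$. Let $\mathbb T$ be the $L$-algebra generated by the good Hecke operators and the $U_\dP$. It acts on $\Lambda_3$ through the eigenvalues of $\mu_3$. The functional in the next lemma is what we call the \emph{projection onto $\mu_3$} (compare \cite[Lemma 2.19]{DR14}).

\begin{lemma}\label{l:lambda}
There is a unique $\mathbb T$-equivariant $\Lambda_3$-linear map $\lambda:M_3\to\Frac(\Lambda_3)$ with $\lambda(\iota\mu_3)=1$. It has no pole at any point $z$ where $\iota\mu_z$ is a basis of its generalized $\mathbb T$-eigenspace. This includes every classical point whose weights $k_{3,\tau}$ are all large in terms of $h$.
\end{lemma}

\begin{proof}
Let $z$ be classical of large weight. By (P4), the fibre of $M_3$ at $z$ consists of classical forms. By strong multiplicity one and the theory of newforms, the generalized eigenspace of $\iota\mu_z$ consists of $p$-oldforms of $\mu_z^\circ$. For each $\dP$ we have $v_p(\alpha_z^\dP)\leq h<v_p(\beta_z^\dP)$, so this eigenspace is a line. In particular, points as in the statement exist.

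Let $z$ be any such point. Choose $T_0\in\mathbb T$ separating the systems of eigenvalues in the fibre at $z$, and let $a\in\Lambda_3$ be its eigenvalue on $\mu_3$. The characteristic polynomial of $T_0$ on $M_3$ is $(X-a)G(X)$, and $G(a)$ does not vanish at $z$. Over the local ring at $z$, the operator $G(T_0)/G(a)$ is an idempotent of rank one. It commutes with $\mathbb T$, and its image is generated by $\iota\mu_3$. So it has the form $\phi\mapsto\lambda(\phi)\,\iota\mu_3$, with $\lambda$ as required and regular at $z$. Any other such functional $\lambda'$ satisfies $\lambda'=\lambda'\circ G(T_0)/G(a)=\lambda$.
\end{proof}

\begin{defi}
The \emph{triple product $p$-adic $L$-function} is
\[
\cL_p(\mu_1,\mu_2,\mu_3)=\frac{(\lambda\circ\gamma)(\bt)}{\delta_h}\ \in\ A\otimes_{\Lambda_3}\Frac(\Lambda_3)=:\Lambda_1\hot\Lambda_2\hot\Frac(\Lambda_3).
\]
\end{defi}

Let $(x,y,z)$ be a classical point of the interpolation region such that $z$ is not a pole of $\lambda$. Abbreviate $k_i=k_{i,\tau_0}$. The point lies on $Z_m$ for $m=(k_3-k_1-k_2)/2$, and $\delta_m(z)=(k_3-2)\cdots(k_1+k_2+m-1)\neq0$. Proposition \ref{p:triple} gives
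\begin{equation}\label{e:value}
\cL_p(\mu_1,\mu_2,\mu_3)(x,y,z)=\ell\Big(\frac{\sB_m(x,y,z)}{\delta_m(z)}\Big),\qquad\ell:=\lambda_z\circ\gamma_z\circ e_{\leq h}.
\end{equation}
If $k_3>h+1$, then $\delta_h(z)\neq0$ and this is a plain evaluation. For the finitely many smaller $k_3$ the value is taken, as in \cite{Mo}, by first restricting to $Z_m$. This is legitimate: the components of $Z_m$ have codimension at most $2$ in $\Spm A$, whereas the zeros of $\delta_h$ on $Z_m$ have codimension at least $3$. The restriction equals $\lambda\gamma e_{\leq h}(\sB_m)/\delta_m$, which is regular at $(x,y,z)$. In particular the values do not depend on the choices made in the construction of $\bt$.

\subsection{Interpolation formula}
What is left is a computation with classical forms. It follows \cite[\S3.3]{BM} and \cite{DR14}, and we include it to make clear that slopes play no role.

Let $t$ be the trilinear product of \cite[\S3.2]{BM}, from classical forms of weights $(\underline k_1,\nu_1)$ and $(\underline k_2,\nu_2)$ to classical forms of weight $(\underline k_3,\nu_3)$. It is equivariant for $(B\otimes\A_f)^\times$. By \cite[Theorem 4.11]{BM} it can be computed with the Gauss--Manin connection, and hence on the ordinary locus with $\theta$:
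\begin{equation}\label{e:t}
t(f,g)=\sum_{j=0}^m(-1)^j\binom mj\binom{m_0-2}{k_1+j-1}\,\theta^jf\star^{\rm alg}\theta^{m-j}g.
\end{equation}
Here $\star^{\rm alg}$ is defined like $\star$, but with the polynomial $\underline\Delta^{\rm alg}$ obtained by reading the characters $\bmm_i$ as monomials.

We use Ichino's formula \cite{Ic} in the following form (see \cite[\S3]{BM}). For classical forms $f_1,f_2,f_3$ of these weights, in the representations attached to $x,y,z$,
\begin{equation}\label{e:ichino}
\langle t(f_1,f_2),f_3\rangle^2=I(f_1,f_2,f_3)\cdot L\big(\tfrac12,\Pi_x\otimes\Pi_y\otimes\Pi_z^\vee\big).
\end{equation}
The factor $I$ is the product of a non-zero constant (Petersson norms, adjoint $L$-values and archimedean factors) and of the normalized local integrals at the finite places. A local integral is non-zero exactly when the local trilinear form does not vanish on the given vectors, and this is always the case for spherical vectors at a split place. Since $\Pi_z^\vee=\Pi_z\otimes\chi_z^{-1}|\cdot|^{-\nu_3}$ and $\nu_3=\nu_1+\nu_2$, the $L$-value in \eqref{e:ichino} is that of Theorem \ref{t:main} and Remark \ref{r:conventions}.

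\begin{thm}\label{t:interpolation}
The element $\cL_p(\mu_1,\mu_2,\mu_3)$ satisfies the formula of Theorem \ref{t:main} with
\[
K=(-1)^m\binom{k_3-2}{m+k_2-1}^{-1}I(\mu_x^\circ,\mu_y^\circ,\gamma_z^*\mu_z^\circ)^{\frac12}\neq0,
\]
the square roots being chosen so that their product is the period in \eqref{e:ichino}.
\end{thm}

\begin{proof}
We evaluate \eqref{e:value}. Put $K_\infty=(-1)^m\binom{k_3-2}{m+k_2-1}^{-1}$.

\emph{The place $\tau_0$.} By the Leibniz rule, $\sB_m/\delta_m$ is a combination of the products $\theta^j\mu_x^{[p]}\star\theta^{m-j}\mu_y$. The computation of $\sd H$ in Lemma \ref{l:bracket} used only \eqref{e:sl2}. It therefore shows that the coefficients form a lowest weight vector of weight $k_3$ in the tensor product of the Verma modules of lowest weights $k_1,k_2>0$. Such vectors form a line, which also contains the vector of coefficients in \eqref{e:t}. The coefficient of $\mu_x^{[p]}\star\theta^m\mu_y$ in $\sB_m/\delta_m$ is
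\[
\frac{c_m}{\delta_m}=(-1)^m\frac{(k_1+m-1)!\,(m_0-2)!}{(k_1-1)!\,(k_3-2)!}=K_\infty\binom{m_0-2}{k_1-1}.
\]
Hence $\sB_m/\delta_m$ is $K_\infty$ times the sum \eqref{e:t} for $\mu_x^{[p]}$ and $\mu_y$, with $\star$ in place of $\star^{\rm alg}$.

\emph{Local notation.} Fix $\dP\mid p$ and put $q=q_\dP$. For $i\in\cO_\dP/\dP$ let $g_i=\left(\begin{smallmatrix}\varpi_\dP&i\\0&1\end{smallmatrix}\right)$. Put $\sU=q^{-1}\sum_ig_i$ and $\sV=g_0^{-1}$, so that $\sU\sV=1$ on the forms considered here. In each classical weight, $U_\dP$ is a power of $p$ times $\sU$. Let $(a_1,b_1)$, $(a_2,b_2)$, $(a_3,b_3)$ be the Hecke roots of $x,y,z$ in the normalization of $\sU$. The product $qa_ib_i$ is the value of the central character at $\varpi_\dP$, so
\begin{equation}\label{e:central}
a_3b_3=q\,a_1b_1a_2b_2.
\end{equation}
By (P4), $\ell$ is defined on classical forms of level $K_1(\cN)\cap K_0(p\dP_0)$, and it satisfies $\ell\circ\sU=a_3\ell$. Put $[v,v']=\ell(t(v,v'))$. The matrix $g_ig_0^{-1}$ is integral and upper unipotent, so $\sU\,t(\sV v,v')=t(v,\sU v')$. This identity and its mirror image give
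\begin{equation}\label{e:adjoint}
[\sV v,v']=a_3^{-1}[v,\sU v'],\qquad[v,\sV v']=a_3^{-1}[\sU v,v'].
\end{equation}
Let $\phi_1=\iota\mu_x$ and $\phi_2=\iota\mu_y$ be the $p$-stabilized classical forms.

\emph{The first Euler factor.} For $\dP\neq\dP_0$, let $1_{\dP,i}$ be the characteristic function of the vectors in $\cO^{\tau_0\times}\times\cO^{\tau_0}$ that are proportional to $(1,i)$ modulo $\dP$. At our point,
\[
\underline\Delta=\underline\Delta^{\rm alg}\cdot\prod_{\dP\neq\dP_0}\Big(1-\sum_i1_{\dP,i}(v_1)\,1_{\dP,i}(v_2)\Big).
\]
The $q$ summands of $U_\dP\mu_x=\alpha_x\mu_x$ are supported on these $q$ residue classes, one on each. So, up to a relabelling that does not depend on the form, the restriction of $1_{\dP,i}\,\mu_x$ to polynomials is $(qa_1)^{-1}g_i\phi_1$, and likewise for $\mu_y$. Since $\sum_it(g_iv,g_iv')=q\,\sU\,t(v,v')$, we get
\[
\frac{\sB_m}{\delta_m}=K_\infty\prod_{\dP\neq\dP_0}\Big(1-\frac{\sU}{qa_1a_2}\Big)\;t(\phi_1^{[p]},\phi_2).
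\]
At $\dP_0$ we have $\phi_1^{[p]}=(1-a_1\sV)\phi_1$. By \eqref{e:central} and \eqref{e:adjoint},
\begin{equation}\label{e:first}
\ell\Big(\frac{\sB_m}{\delta_m}\Big)=K_\infty\,[\phi_1,\phi_2]\prod_{\dP\mid p}(1-\epsilon),\qquad
\epsilon=\begin{cases}a_1a_2/a_3,&\dP=\dP_0,\\ b_1b_2/b_3,&\dP\neq\dP_0.\end{cases}
\end{equation}

\emph{Removing the stabilizations.} Let $v_1,v_2$ be forms in the representations attached to $x,y$ that are spherical at $\dP$, and put $\tilde v_i=(1-b_i\sV)v_i$. Then $\sU\tilde v_i=a_i\tilde v_i$ and $\sU v_i=b_iv_i+a_i\tilde v_i$. Put $\epsilon_0=b_1b_2/a_3$, $\epsilon_1=b_1a_2/a_3$ and $\epsilon_2=a_1b_2/a_3$. By \eqref{e:adjoint},
\begin{gather*}
[\tilde v_1,\tilde v_2]=(1-\epsilon_1)[v_1,\tilde v_2],\\
[\tilde v_1,v_2]=(1-\epsilon_0)[v_1,v_2]-\epsilon_1[v_1,\tilde v_2],\qquad[v_1,\tilde v_2]=(1-\epsilon_0)[v_1,v_2]-\epsilon_2[\tilde v_1,v_2].
\end{gather*}
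By \eqref{e:central} we have $\epsilon_1\epsilon_2=b_3/(qa_3)$. This is not $1$, because the local component of $\Pi_z$ is an irreducible principal series. Solving the system, one prime at a time, we obtain
\begin{equation}\label{e:second}
[\phi_1,\phi_2]=[\mu_x^\circ,\mu_y^\circ]\prod_{\dP\mid p}\frac{(1-\epsilon_0)(1-\epsilon_1)(1-\epsilon_2)}{1-b_3/(qa_3)}.
\end{equation}

The form $\gamma_zt(\mu_x^\circ,\mu_y^\circ)$ has level $\cN_3$. On forms of this level, $\ell_0=\lambda_z\circ e_{\leq h}$ kills the orthogonal complement of $\mu_z^\circ$, by strong multiplicity one. Moreover $\ell_0\circ\sV=a_3^{-1}\ell_0$, and therefore $1=\ell_0(\iota\mu_z)=\ell_0(\mu_z^\circ)\prod_\dP(1-b_3/a_3)$. Thus
\begin{equation}\label{e:third}
[\mu_x^\circ,\mu_y^\circ]=\frac{\langle t(\mu_x^\circ,\mu_y^\circ),\gamma_z^*\mu_z^\circ\rangle}{\langle\mu_z^\circ,\mu_z^\circ\rangle}\prod_{\dP\mid p}\frac1{1-b_3/a_3}.
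\end{equation}

\emph{Conclusion.} The roots of $U_\dP$ satisfy $\alpha_x\beta_x=\chi_x(\dP)N_1$, $\alpha_y\beta_y=\chi_y(\dP)N_2$ and $\alpha_z\beta_z=\chi_z(\dP)N_3$, where $N_i=p^{k_i-1}$ if $\dP=\dP_0$ and $N_i=\varpi_\dP^{\underline k_{i,\dP}+\underline1}$ otherwise. In both cases $(qN_1N_2N_3)^{-1/2}$ is the number $Y$ of the introduction. Each pair $(\alpha,\beta)$ is a positive multiple of the corresponding pair $(a_i,b_i)$, so \eqref{e:central} gives
\[
\frac{a_1a_2}{a_3}=\frac{\alpha_x\alpha_y\beta_zY}{\chi_z(\dP)},\qquad\frac{b_1b_2}{b_3}=\frac{\beta_x\beta_y\alpha_zY}{\chi_z(\dP)},\qquad\frac{b_3}{a_3}=\frac{\beta_z^2}{\chi_z(\dP)N_3}.
\]
The first identity remains true when the two roots of $x$, or of $y$, are exchanged. Therefore
\[
(1-\epsilon)(1-\epsilon_0)(1-\epsilon_1)(1-\epsilon_2)=\cE_\dP(x,y,z),\qquad\Big(1-\frac{b_3}{qa_3}\Big)\Big(1-\frac{b_3}{a_3}\Big)=\cE_{\dP,1}(z).
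\]
The formula now follows from \eqref{e:value}, \eqref{e:first}, \eqref{e:second}, \eqref{e:third} and \eqref{e:ichino}. The constant $K$ is non-zero because the three forms are test vectors at the primes dividing $\cN\,\mathrm{disc}(B)$ and are spherical at all other primes.
\end{proof}

\end{document}
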